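\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\Aff{{\mathbb A}}
\def\Ocal{{\mathcal O}}
\def\Vcal{{\mathcal V}}
\def\Xcal{{\mathcal X}}
\def\dlog{\,d\log}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Linear Sections of Severi Varieties]
{The Kodaira Dimension of Linear Sections of Severi Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irreducible $\delta$-nodal curves in a general $r$-dimensional linear
system of plane curves of degree $d\geq 7$ form a rational variety if
$3\delta\leq r$. We prove that they form a variety of general type in all
other cases, provided the system has codimension at least $7d$. For
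$\delta\geq (1/6+\epsilon)d^2$ and genus at least $32$ we show that a
codimension independent of $d$ suffices.
\end{abstract}
\maketitle

\section{Introduction}
Curves are classically parametrized in two ways, as covers of the line and
as plane curves with nodes. Severi used plane models to prove that $M_g$ is
unirational for $g\leq 10$. Covers of the line supplied the divisors with
which Harris and Mumford \cite{HMu,H1} proved that $M_g$ is of general type
for large $g$; van der Geer and Kouvidakis \cite{GK} continued the study of
these Hurwitz divisors. This leaves the question where the rational
parametrization of nodal plane curves itself comes to an end.

All varieties below are complex. Let $\PP^N$ with $N=d(d+3)/2$ be the space
of plane curves of degree $d$, let $p=\binom{d-1}{2}$ and let
$0\leq\delta\leq p$. The Severi variety $V_{d,\delta}\subset \PP^N$ is the
closure of the locus of irreducible curves whose singularities are exactly
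$\delta$ nodes. These curves have genus $g=p-\delta$. By Harris \cite{H2}
the Severi variety is irreducible, of dimension $N-\delta=3d-1+g$.

If $3\delta\leq N$ and $d\geq 7$, the nodes can be chosen freely and the
curve is then found by linear algebra, so that $V_{d,\delta}$ is rational;
see Arbarello and Cornalba \cite{AC} and Treger \cite{Tr}. At the other
end, $V_{d,\delta}$ dominates $M_g$ only if $g\leq 3d/2-3$. About two thirds
of the values of $\delta$ lie in neither range, and for them we know of no
published theorem on the Kodaira dimension.

We study the Severi variety $V_\delta(\Lambda)=V_{d,\delta}\cap\Lambda$ of a
general linear system $\Lambda\subset\PP^N$ of dimension $r$ and codimension
$k=N-r$. We always assume $\delta<r$, so that $V_\delta(\Lambda)$ is
irreducible of positive dimension. Our first theorem says that the classical
method is exactly optimal.

\begin{theorem}\label{thm1}
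Let $k\geq 7d$. Then $V_\delta(\Lambda)$ is rational if $3\delta\leq r$ and of
general type if $3\delta>r$.
\end{theorem}

Beyond the classical range the codimension can be bounded independently of
the degree, although the dimension of $V_{d,\delta}$ is typically of order
$d^2$.

\begin{theorem}\label{thm2}
There is an absolute constant $d_0$ such that for $d\geq d_0$ and
$32\leq g<(d-7)^2/3$ the variety $V_\delta(\Lambda)$ is of general type
whenever
$$
k\geq 36+\frac{9d}{d-7-\sqrt{3g}}\, .
$$
\end{theorem}

Thus for $\delta\geq(1/6+\epsilon)d^2$, $g\geq 32$ and large $d$ it suffices
that $k\geq 37+6/\epsilon$. The constant $1/6$ is best possible, since the
sections of codimension at most $N-3\delta$ are rational.

We do not settle the case $k=0$, where the question is whether
$V_{d,\delta}/{\rm PGL}_3$ is of general type. The theorems do not decide
whether $V_{d,\delta}$ itself is unirational, and they concern general linear
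conditions rather than assigned base points.

The canonical forms that we construct come from the two-form
$\sum \dlog x_i\wedge \dlog y_i$, summed over the nodes. This is the
logarithmic version of the form on the symmetric product of a surface used
by Mumford \cite{Mu} and Beauville \cite{B}. Its poles are easy to control on
every resolution, so we never have to analyze the singularities of the Severi
variety. To bound its rank and to degenerate $V_{d,\delta}$ we use the
patchworking of Viro and Shustin \cite{V,Sh1,Sh2}; compare also Mikhalkin
\cite{Mi}. Toric degenerations were applied to rationality problems by
Nicaise and Ottem \cite{NO}.

\section{Linear Sections and Their Degenerations}
Let $X$ be an irreducible subvariety of a projective space. On a resolution
of $X$ we write $K$ for the canonical class and $A$ for the hyperplane class,
which is big and free of base points. As in \cite{BM} we put
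$$
a(X)=\inf\{t\geq 0: K+tA \text{ is big}\}.
$$
This number does not depend on the resolution, and $a(X)\leq t$ if $K+tA$ is
effective. For a subvariety of an affine space we use the projective closure,
and for a point we put $a=0$.

\begin{lemma}\label{fujita}
{\rm i)} If $a(X)<k<\dim X$, a general linear section of $X$ of codimension
$k$ is irreducible and of general type.

{\rm ii)} For affine varieties we have $a(X\times Y)\leq a(X)+a(Y)$.
\end{lemma}
\begin{proof}
i) On the resolution the section is smooth and irreducible by Bertini's
theorem. Its canonical class is the restriction of $K+kA$, and a big class
stays big on a general member of a covering family.

ii) Take a smooth projective model of $X\times Y$ that dominates both the
projective closure and the product of resolutions of the two closures. On it
the classes $K-K_X-K_Y$, $A-A_X$ and $A-A_Y$ are effective, the last two
because the maps to $X$ and $Y$ are linear projections. Hence $K+(s+t)A$ is
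big if $K_X+sA_X$ and $K_Y+tA_Y$ are big on the factors.
\end{proof}

We need the following theorem of Takayama \cite[Thm.\ 1.2]{Ta}. For a
projective surjective morphism with connected fibres from a smooth variety to
a smooth curve, the sum of the $m$th plurigenera of smooth models of the
components of any fibre is at most the $m$th plurigenus of a general fibre.

\begin{proposition}\label{special}
Let $V\subset\PP^N$ be irreducible and let $\Vcal\subset\PP^N\times\Aff^1$ be
the closure of the family of translates of $V$ by a one-parameter subgroup
$\CC^*\to{\rm GL}_{N+1}$. Let $L\subset \PP^N$ be a linear space of codimension
$l$. Suppose that at some point of $L\times\{0\}$ the variety $\Vcal$ has a
smooth analytic branch transversal to $L\times\{0\}$, and let $Q$ be the
Zariski closure of the intersection of this branch with $L\times\{0\}$. If
$$
l+a(Q)<k<\dim V,
$$
then a general linear section of $V$ of codimension $k$ is of general type.
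\end{proposition}
\begin{proof}
Let $G$ be the Grassmannian of linear spaces of codimension $k$. Among those
contained in $L$, the ones that meet the branch transversally somewhere form
a non-empty open set in the usual topology. By Lemma \ref{fujita} we can
choose such an $L_0$ with $Q\cap L_0$ irreducible and of general type.

Let $\Vcal'$ be the normalization of $\Vcal$ and let
$\Xcal\subset\Vcal'\times G$ be the incidence variety. It is a Grassmann
bundle over $\Vcal'$, hence irreducible. The branch lifts isomorphically to
an open subset of $\Vcal'$. By transversality we get a point over $(0,L_0)$
at which $\Xcal\to\Aff^1\times G$ is smooth. The component $Y$ of the fibre
through this point maps finitely onto $Q\cap L_0$ and is therefore of general
type.

Pull the family back to a smooth irreducible curve through $(0,L_0)$ and a
very general point. The component that contains $Y$ dominates the curve and
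is smooth at the general point of $Y$. We resolve it, pass to the Stein
factorization and apply Takayama's theorem. It follows that a very general
linear section of $V$ is of general type. The same then holds for all smooth
sections of a resolution of $V$, by upper semicontinuity of the plurigenera.
\end{proof}

\section{The Two-Form of the Nodes}
Let $P$ be a convex lattice polygon, $P^\circ$ its set of interior lattice
points and $\TT=(\CC^*)^2$ the torus with coordinates $x,y$. We write $\CC^P$
for the space of Laurent polynomials with exponents in $P$, and similarly for
subsets of $P$. The part of $F\in\CC^P$ with exponents in a subset $\tau$ is
denoted by $F^\tau$.

We call $F$ {\sl transversal} if its coefficients at the vertices are non-zero
and its truncations to the sides of $P$ have only simple roots in $\CC^*$.
This is an open condition on the boundary coefficients alone. It implies that
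the curve defined by $F$ in the toric surface of $P$ avoids the fixed points
and is smooth outside $\TT$. We call $F$ {\sl nodal} if moreover all singular
points of the curve are nodes.

By adjunction the elements of $\CC^{P^\circ}$ that vanish at the $\delta$
nodes give the holomorphic differentials on the normalization. For a curve
with $n$ components this space has dimension $\#P^\circ-\delta+n-1$. So the
curve is irreducible if and only if the nodes impose independent conditions on
$\CC^{P^\circ}$. In that case we call $F$ {\sl regular}, of genus
$g=\#P^\circ-\delta$. Near a regular $F$ the $\delta$-nodal polynomials form a
manifold whose tangent space consists of the polynomials vanishing at the
nodes, and the boundary coefficients have independent differentials on it.

On any family of nodal polynomials with nodes $(x_i,y_i)$ we have the two-form
$$
\sigma=\sum_{i=1}^{\delta}\dlog x_i\wedge\dlog y_i ,
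$$
which does not depend on an ordering of the nodes. The {\sl corank} of a
regular $F$ is the dimension of the kernel at $F$ of the restriction of
$\sigma$ to the $g$-dimensional family in which the boundary coefficients are
kept fixed.

\begin{proposition}\label{form}
Let $Q\subset\PP(\CC^P)$ be an irreducible variety of dimension $2s+e$ whose
general member is nodal. Let $\ell_0,\ldots,\ell_e$ be linear forms, not
identically zero on $Q$, such that on $Q$ every boundary coefficient is a
linear combination of them. Then
$$
\Omega=\ell_0\cdots\ell_e\;\sigma^s\wedge
\dlog\frac{\ell_1}{\ell_0}\wedge\cdots\wedge\dlog\frac{\ell_e}{\ell_0}
$$
is a holomorphic section of $K+(e+1)A$ on every resolution of $Q$.
\end{proposition}
\begin{proof}
Let $E$ be a prime divisor of the resolution, with local equation $z$ at a
general point. After a substitution $z=w^n$ the $x_i$ and $y_i$ become
meromorphic functions. A differential form is holomorphic (resp.\
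logarithmic) along $E$ if and only if its pull back under this substitution
is. Therefore $\sigma$ has at most a logarithmic pole along $E$, and it is
holomorphic there if the nodes have their limits in $\TT$.

In particular $\Omega/\ell_0\cdots\ell_e$ has at most a simple pole along $E$,
and we are done if some $\ell_i$ vanishes on $E$. Otherwise its residue is
$$
{\rm Res}_E(\sigma^s)\wedge\bigwedge_{i=1}^e\dlog(\ell_i/\ell_0)|_E .
$$
This is zero unless $(\ell_0:\cdots:\ell_e)$ maps $E$ dominantly to $\PP^e$.
Transversality is a non-empty open condition on this $\PP^e$. So in the
dominant case a general point of $E$ gives a transversal polynomial. The
limits of the nodes are singular points of its curve and hence lie in $\TT$.
Then $\sigma$ is holomorphic along $E$ and the residue is again zero.
\end{proof}

\begin{corollary}\label{bound}
Let $F$ be regular with $\delta$ nodes and corank $c$, and let $P$ have $b$
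lattice points on its boundary.

{\rm i)} The component $Q$ through $F$ of the variety of $\delta$-nodal
polynomials with the same boundary coefficients as $F$ satisfies
$a(Q)\leq c+1$.

{\rm ii)} The component $V\subset\PP(\CC^P)$ through $F$ of the variety of all
$\delta$-nodal curves satisfies $a(V)\leq b+c$.
\end{corollary}
\begin{proof}
Choose $c$ linear forms that are independent on the kernel of $\sigma$ at $F$.
Add to them the homogenizing coordinate in case i) and the $b$ boundary
coefficients in case ii). With $2s=g-c$ the section of Proposition \ref{form}
is not zero.
\end{proof}

\section{Gluing Nodal Curves}
We use patchworking in the following form; compare \cite{Sh1}. Since we need
to follow the nodes in the limit we include a proof. Let $\nu$ be a convex
piecewise affine function on $P$ whose maximal domains of linearity, the
{\sl cells}, are lattice polygons. We assume that on a cell $\tau$ we have
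$\nu(w)=\alpha_\tau+\langle\beta_\tau,w\rangle$ with $\alpha_\tau\in\ZZ$ and
$\beta_\tau\in\ZZ^2$. For $G=\sum c_wz^w$ in $\CC^P$ we put
$G_t=\sum t^{\nu(w)}c_wz^w$.

\begin{proposition}\label{glue}
Let $F\in\CC^P$ be such that $F^\tau$ is nodal with respect to $\tau$ for
every cell $\tau$, with $\delta$ nodes in all. Suppose that the $\delta$
functionals $G\mapsto G^\tau(z)$, with $z$ a node of $F^\tau$, are independent
on $\CC^J$ for some $J\subset P^\circ$. Then there is a germ of a submanifold
$M\subset\CC^P\times\CC$ of codimension $\delta$ at $(F,0)$ with these
properties.

{\rm i)} The parameter $t$ and the coefficients outside $J$ have independent
differentials on $M$.

{\rm ii)} The fibre over $t=0$ consists of the $G$ whose truncations keep all
the nodes.

{\rm iii)} For $(G,t)\in M$ with $t\neq0$ the polynomial $G_t$ is regular with
$\delta$ nodes. These have the form $t^{-\beta_\tau}z(G,t)$, where $z(G,t)$ is
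holomorphic on $M$ and $z(G,0)$ is a node of $G^\tau$.
\end{proposition}
\begin{proof}
The polynomial $t^{-\alpha_\tau}G_t(t^{-\beta_\tau}z)$ equals $G^\tau+O(t)$.
Near each node of $F^\tau$ it has a unique critical point $z(G,t)$, which is
non-degenerate. We define $M$ by the vanishing of the $\delta$ critical
values. The derivative of a critical value with respect to $G$ is evaluation
at the critical point. So the hypothesis gives the smoothness of $M$ together
with i) and ii). It also shows that for small $t\neq0$ the $\delta$ nodes of
$G_t$ impose independent conditions on $\CC^{P^\circ}$. They are distinct
because the $\beta_\tau$ are.

Suppose that $G_t$ has a further singular point $z\in\TT$ for a sequence
$(G,t)\to(F,0)$. On a subsequence the points $(t^{\nu(w)}z^w)_{w\in P}$ of
projective space converge to a point of the special fibre of the toric
degeneration defined by $\nu$. This point is $(\zeta^w)_{w\in\phi}$, extended
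by zeros, for some $\zeta\in\TT$ and some face $\phi$ of the subdivision. The
equations $G_t=x\partial_xG_t=y\partial_yG_t=0$ are linear in these
coordinates, so $\zeta$ is a singular point of $F^\phi=0$. By transversality
$\phi$ is neither a vertex nor an edge. Hence it is a cell and
$t^{\beta_\phi}z\to\zeta$, so $z$ is one of the nodes already found, a
contradiction. The same argument on the sides of $P$ shows that $G_t$ is
transversal.
\end{proof}

\section{The Rank of the Two-Form}
For $m\geq7$ let
$$
I_m=\{(i,j)\in\ZZ^2:\ i,j\geq0,\ i+j\leq m+1\},\qquad
p_m=\#I_m=\binom{m+3}{2}.
$$

\begin{proposition}\label{rank}
Let $P$ be a polygon such that $P^\circ$ is a translate of $I_m$.

{\rm i)} For $2m+3\leq g\leq m(m+3)/3$ there is a regular $F\in\CC^P$ of genus
$g$ and corank at most $27$.

{\rm ii)} For $2m+3\leq g\leq 2p_m/3$ there is one of corank at most $2m+30$.
\end{proposition}

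We first reduce this to linear algebra. We name a unit square by its lower
left corner $(i,j)$, and we call $i+j$ the {\sl level} of the point or the
square $(i,j)$. The squares with all vertices in $I_m$ are those of level at
most $m-1$; there are $p_m-(2m+3)$ of them. For a set $S$ of such squares let
$U_S$ be the space of functions $f$ on $I_m$ with
\begin{equation}\label{rel}
f(i,j)+f(i+1,j+1)=f(i+1,j)+f(i,j+1)\qquad\text{for all }(i,j)\in S.
\end{equation}
Each square of $S$ gives two linear forms on $U_S$, its horizontal difference
$u=f(i+1,j)-f(i,j)$ and its vertical difference $v=f(i,j+1)-f(i,j)$. We put
$\sigma_S=\sum_S u\wedge v$ and write $c(S)$ for the dimension of its kernel.
Adding a square restricts $\sigma_S$ to a hyperplane and adds a form of rank
at most $2$. So it changes $c(S)$ by at most~$3$.

\begin{lemma}\label{trop}
For every $S$ there is a regular $F\in\CC^P$ with $\#S$ nodes and corank at
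most $c(S)$.
\end{lemma}
\begin{proof}
We may assume $P^\circ=I_m$. Let $\nu$ be the lower convex hull of the function
$i^2+j^2$ on $P\cap\ZZ^2$. A cell is inscribed in a circle and has no lattice
points other than its vertices. It is therefore a triangle of area $1/2$ or a
unit square, and every unit square in $P$ is a cell.

A polynomial with non-zero coefficients on such a triangle is smooth. On a
square, $c_{00}+c_{10}x+c_{01}y+c_{11}xy$ is smooth unless
$c_{00}c_{11}/c_{10}c_{01}=1$, and then it has one node, at
$$
x=-c_{00}/c_{10},\qquad y=-c_{00}/c_{01}.
$$
These ratios can be prescribed independently for all squares, by solving for
the lower left coefficients in order of decreasing level. We choose them equal
to $1$ exactly for the squares of $S$. For the same reason Proposition
\ref{glue} applies with $J=I_m$.

Fix the boundary coefficients. Then $M$ is smooth over the $t$-line, and by
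part iii) the form $\sigma$ on its fibres extends holomorphically to $t=0$. In
the coordinates $f(w)=\log c_w$ the fibre over $t=0$ is an open part of a
translate of $U_S$, and the formula for the node shows that $\sigma=\sigma_S$
there. The corank cannot be larger for small $t\neq 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rank}]
Write $c_0(S)$ for the analogue of $c(S)$ with functions defined only on the
vertices of the squares of $S$. Then $c(S)-c_0(S)$ is the number of points of
$I_m$ that are not such vertices. If disjoint sets $S,S'$ have $n$ vertices in
common, then
\begin{equation}\label{union}
c_0(S\cup S')\leq c_0(S)+c_0(S')+n,
\end{equation}
because the space of the union has codimension at most $n$ in the direct sum.
If the two kernels consist of the constants and $n=1$, then the same is true
for the union, since modulo constants its space is the direct sum. In
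particular a {\sl chain}, a set of consecutive squares of one level, has
$c_0=1$, and the differences of its squares are coordinates modulo the
constants.

\smallskip
{\sl Step 1: blocks.} For $s\geq9$ let $B_s$ consist of the chain of squares
$(s-j,j)$ with $1\leq j\leq s-1$, the four end squares
$$
(s-1,0),\quad(s-2,0),\quad(0,s-1),\quad(0,s-2),
$$
and the connecting square $(s-2,3)$. For $s=m-1$ we omit the connecting
square. Let $u_j,v_j$ be the differences of the square $(s-j,j)$. Attach the
end squares in the order listed. Each brings two new vertices and one new
coordinate, and their differences are
$$
(u_1,v'),\quad(u',v'),\quad(u'',v_{s-1}),\quad(u'',v'').
$$
The connecting square has differences $(u_2,v_3)$. It brings the one new
vertex $(s-1,4)$, where $f$ is determined by \eqref{rel}. Hence
$$
\sigma_{B_s}=\sum_{j=1}^{s-1} u_j\wedge v_j+u_2\wedge v_3
+(u_1+u')\wedge v'+u''\wedge(v_{s-1}+v''),
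$$
and this is non-degenerate modulo constants, with or without the term
$u_2\wedge v_3$.

The vertices of $B_s$ other than $(s-1,4)$ are the points with $i,j\geq2$ of
level $s$, $s+1$ or $s+2$, the points with $j\leq1$ and $s-2\leq i\leq s$, and
the mirror images of the latter. So $B_s$ and $B_{s+3}$ share only the vertex
$(s-1,4)$, and $B_s$ shares no vertex with $B_{s+6},B_{s+9},\ldots$.
For $6\leq q\leq m-1$ with $q\equiv m-1\pmod3$ the possibly empty set
$$
B=B_{q+3}\cup B_{q+6}\cup\cdots\cup B_{m-1}
$$
therefore has $c_0(B)\leq1$.

\smallskip
{\sl Step 2: the corner.} For $0\leq h\leq q+1$ let $Y$ consist of all squares
of level at most $q-3$ and all squares of level at most $q$ with $j<h$. Let
$Z$ be the chain of squares of level $q$ with $j\geq h$. The set $Y$ is a
Young diagram with at least $q-2$ rows, all of different lengths, and at most
$q+1$ columns. The solutions of \eqref{rel} on it are the functions
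$f_1(i)+f_2(j)$. With one coordinate $u_i$ for each column and one coordinate
$v_j$ for each row we have $\sigma_Y=\sum_{(i,j)\in Y}u_i\wedge v_j$. Its rank
is twice the number of rows, so $c_0(Y)\leq4$.

Put $S(q,h)=Y\cup Z\cup B$. The sets $Y$ and $Z$ share at most two vertices,
both in the row $j=h$. The vertices of $Y\cup Z$ have level at most $q+2$, and
$B$ has at most six vertices of such a level. The only points of $I_m$ that
can fail to be vertices of $S(q,h)$ are
$$
(q-1,0),\quad (q+2,0),\quad (m,0),\quad (m+1,0),\quad (m,1)
$$
and their mirror images. By \eqref{union} we find
$$
c(S(q,h))\leq(4+1+2)+(1+6)+10=24 .
$$

{\sl Step 3: the number of squares.} Order the pairs $(q,h)$
lexicographically. The cardinality of $S(q,h)$ grows by at most $2$ when $h$
grows by $1$, and it drops when we pass from $(q,q+1)$ to $(q+3,0)$. The last
set contains all $p_m-(2m+3)$ squares. The first one has $h=0$ and
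$q\in\{6,7,8\}$. Since $\#B_s\leq s+4$, while the levels $s,s+1,s+2$ contain
$3s+6$ points, this first set satisfies
$$
3\,\#S(q,0)-p_m\leq 3\binom{q-1}{2}+3(q+1)-\binom{q+4}{2}+2(m-1-q)\leq 2m+6 .
$$
Put $\delta=p_m-g$. In case i) we have
$(p_m+2m+6)/3\leq\delta\leq p_m-(2m+3)$. So we obtain a set of $\delta$
squares from some $S(q,h)$ by adding or removing at most one square, and it has
$c\leq27$. In case ii) we have $\delta\geq p_m/3$. Either the same argument
applies, or we remove at most $(2m+6)/3$ squares from the first set and get
$c\leq 24+2m+6$. Now apply Lemma \ref{trop}.
\end{proof}

\section{Sections of Large Codimension}\label{large}
In this section we prove Theorem \ref{thm1}. We write $V=V_{d,\delta}$. From
$N>k\geq7d$ we get $d\geq12$. We use two classical facts. First, $\delta$
general double points impose $3\delta$ independent conditions on the curves of
degree $n\geq5$ as long as $3\delta\leq\binom{n+2}{2}$; see \cite{AH}.
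Secondly, for $3\delta\leq N$ and $d\geq7$ the map
$V\dashrightarrow\Sym^\delta\PP^2$ that sends a curve to its set $Z$ of nodes
is dominant; see \cite{AC,Tr}. Then $V$ is birational to a projective bundle
with fibres $|I_Z^2(d)|$ of dimension $e=N-3\delta$.

\smallskip
{\sl Case i)}: $3\delta\leq r$. The space $\Lambda$ meets the general fibre in
a linear space of dimension $r-3\delta$. So $V_\delta(\Lambda)$ is birational
to the projectivization of a vector bundle on an open part of
$\Sym^\delta\PP^2$. It is rational because the symmetric product is
\cite{Ma}.

\smallskip
{\sl Case ii)}: $r<3\delta\leq p$. Here $k\geq e+1$. As
$p=h^0(\Ocal(d-3))$, there is a subspace $U\subset H^0(\Ocal(d-3))$ of
dimension $3\delta$ that maps isomorphically to $\Ocal/I_Z^2$ for general $Z$.

Let $T$ be a product of three independent linear forms, and use the complement
of $T=0$ as the torus. Let $\ell_0,\ldots,\ell_e$ be a basis of the linear
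forms on $H^0(\Ocal(d))$ that vanish on $T\cdot U$. Their span contains the
boundary coefficients, so Proposition \ref{form} with $s=\delta$ gives a
section $\Omega_{T,U}$ of $K+(e+1)A$.

We compute its dependence on $T$. In a fixed affine chart, $\sigma^\delta$ is
a constant multiple of $\prod dx_i\wedge dy_i/T(z_i)$, where $z_i=(x_i,y_i)$
are the nodes. The other factor of $\Omega_{T,U}$, restricted to the fibre
over $Z$, is given by the determinant of
$H^0(I_Z^2(d))\to H^0(\Ocal(d))/TU$. This is the determinant of
$H^0(I_Z^2(d))\oplus TU\to H^0(\Ocal(d))$, and hence also that of
$TU\to\Ocal/I_Z^2$. Multiplication by $T$ on $\Ocal/I_Z^2$ has determinant
$\prod T(z_i)^3$. Up to a non-zero constant we find
\begin{equation}\label{omega}
\Omega_{T,U}=\prod_{i=1}^\delta T(z_i)^2\cdot\det(U\to\Ocal/I_Z^2)\cdot\Omega_0,
\end{equation}
where the rational section $\Omega_0\neq0$ depends neither on $T$ nor on $U$.

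By adjunction these sections, multiplied by a fixed section of $(k-e-1)A$,
give canonical forms on a resolution of $V_\delta(\Lambda)$. If we vary one
linear factor of $T$, their ratios are the squares of ratios of values of the
Chow form of $Z$. So the canonical map determines $Z$ up to finitely many
choices. Since $k>e$, a general $\Lambda$ through a general point of $V$ meets
the fibre $|I_Z^2(d)|$ in that point only. Thus $Z$ determines a general point
of $V_\delta(\Lambda)$, and the canonical map is generically finite onto its
image.

\smallskip
{\sl Case iii)}: $3\delta>p$. Here $g<2p/3$, and $3d-1+g=\dim V>7d$ gives
$g>4d$. The interior lattice points of the Newton triangle of degree $d$ form
a translate of $I_m$ with $m=d-4$. By Proposition \ref{rank} ii) there is a
regular member of $V$ of corank at most $2d+22$. Corollary \ref{bound} ii)
gives
$$
a(V)\leq3d+2d+22<7d\leq k,
$$
and Lemma \ref{fujita} applies. Note that $r\leq N-7d<p$, so $3\delta>r$ in
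this case. The three cases prove Theorem \ref{thm1}. \qed

\section{Sections of Bounded Codimension}
In the last argument each of the $3d$ boundary coefficients costs one
hyperplane. To prove Theorem \ref{thm2} we subdivide the Newton triangle so
that almost all of the genus lies in a cell with only three boundary points.
The boundary coefficients then belong to rational curves, for which we can
compute the invariant $a$ directly. A lattice segment is called {\sl primitive}
if its only lattice points are its ends.

\begin{lemma}\label{rational}
Let $\tau$ be a lattice triangle with two primitive sides, whose third side has
lattice length $n$ and lattice distance $j$ from the opposite vertex. The
variety of regular polynomials of genus $0$ in $\CC^\tau$ with all three vertex
coefficients equal to $1$ has a component $Q_\tau$ of dimension $n-1$ with
$a(Q_\tau)\leq n/j$.
\end{lemma}
\begin{proof}
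We may take the vertices to be $(0,0)$, $(n,0)$ and $(u,j)$, with $u$ and
$n-u$ prime to $j$. For $R=R_0+R_1s+\cdots+R_ns^n$ put
$$
F_R=x^u\prod_{s^j=x}\bigl(y-s^{-u}R(s)\bigr)\in\CC^\tau .
$$
The vertex coefficients are $1$, $\pm R_0^j$ and $\pm R_n^j$, and we fix $R_0$
and $R_n$ so that all three are $1$. The curve is parametrized by $x=s^j$,
$y=s^{-u}R(s)$. Multiplying $s$ by a non-trivial $j$th root of unity changes
the term $R_0s^{-u}$. Hence the parametrization is birational and $F_R$
determines $R$.

To see that the general $F_R$ is nodal we specialize $R$ to the $n$th power of
a linear polynomial; compare \cite[Lemma 3.5]{Sh2}. After rescaling we have
$x=s^j$ and $y=s^{-u}(1-s)^n$. If $s\neq s'$ have the same image in $\TT$, then
$|s|=|s'|$ and $|1-s|=|1-s'|$, so $s'=\bar s$. The function
$$
\frac{\dlog y}{\dlog x}=\frac1j\Bigl(\frac{ns}{s-1}-u\Bigr)
$$
is injective, so the two branches meet transversally. The points $s=0,1,\infty$
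go to different boundary divisors. The curve is smooth there, at $s=1$ because
$dx\neq0$ and at the other two because the sides are primitive. So this curve
has only nodes, and the same holds for general $R$. For general $R$ the $j$th
powers of the roots are distinct, so $F_R$ is transversal, and hence regular
of genus $0$.

The variety in question is smooth of dimension $n-1$, so the $F_R$ fill a dense
part of a component $Q_\tau$. Let $n\geq2$. The coefficients of $F_R$ have
degree at most $j$ in $R_1,\ldots,R_{n-1}$. Their parts of degree $j$ include,
up to sign, the coefficients of $\prod_{s^j=x}(R_1s+\cdots+R_{n-1}s^{n-1})$,
and these have no common zero except the origin. We get a birational morphism
from $\PP^{n-1}$ to the closure of $Q_\tau$ with $A=\Ocal(j)$. Thus
$a(Q_\tau)=n/j$.
\end{proof}

Let $\Delta$ be the triangle with vertices $O_1=(0,0)$, $O_2=(d,0)$ and
$O_3=(0,d)$.

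\begin{lemma}\label{subdivision}
Let $d$ be larger than a suitable absolute constant, and write $d=m+3j+4$ with
$m\geq7$ and $j\geq1$. There is a function $\nu$ as in Proposition \ref{glue}
that divides $\Delta$ into ten triangles with nine vertices, such that all
edges not on the boundary of $\Delta$ are primitive, and such that

{\rm i)} one cell $\tau_0$ has its three vertices in the interior of $\Delta$,
and $\tau_0^\circ$ is a translate of $I_m$;

{\rm ii)} six cells have a side on the boundary of $\Delta$, at lattice
distance $j$ or $j+1$ from the opposite vertex;

{\rm iii)} the remaining three cells have three primitive sides.
\end{lemma}
\begin{proof}
We choose $n$ with $d/2<n<d$ such that, with $n'=d-n$,
$$
\gcd(n-1,j)=\gcd(n'+1,j+1)=1 .
$$
This excludes one residue class modulo each of the $\omega$ primes dividing
$j(j+1)$. By inclusion and exclusion at least $(d/2-1)2^{-\omega}-2^\omega$
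values of $n$ remain. The bound for the number of divisors gives
$2^\omega=O(d^{1/4})$, so this is positive for large $d$.

The affine map $\rho(x,y)=(d-x-y,x)$ permutes the $O_i$ cyclically. Let
$P_1,P_2,P_3$ and $W_1,W_2,W_3$ be the orbits of $P_1=(n,0)$ and
$W_1=(j+1,j)$; thus $W_2=(d-2j-1,j+1)$ and $P_3=(0,n')$. The cells are
$\tau_0=W_1W_2W_3$, the three triangles
$$
O_1P_1W_1,\qquad P_1W_2W_1,\qquad P_1O_2W_2,
$$
and their images under $\rho$ and $\rho^2$. The edges $O_1W_1$ and $W_1W_2$
have directions $(j+1,j)$ and $(m+2,1)$ and are primitive. So are $P_1W_1$ and
$P_1W_2$, by the choice of $n$. By Pick's formula $\tau_0$ has $p_m$ interior
lattice points. It lies in a translate of the Newton triangle of degree $m+4$,
which has equally many. This gives i), and ii) and iii) are clear.

The function $\ell(x,y)=x-j-1-(m+2)(y-j)$ vanishes at $W_1$ and $W_2$, and it
is positive and increasing along $O_1O_2$. Let $\nu$ be affine on each cell,
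with
$$
\nu(W_i)=0,\qquad \nu(P_i)=\ell(P_1),\qquad \nu(O_i)=\ell(O_2)+1=d+(m+1)j .
$$
It equals $0$ on $\tau_0$ and $\ell$ on $P_1W_2W_1$. It is strictly convex
across $W_1W_2$, $P_1W_1$ and $P_1W_2$ because $\ell(P_1)>0$,
$\nu(O_1)>\ell(O_1)$ and $\nu(O_2)>\ell(O_2)$. The affine function that agrees
with $\nu$ at $O_1,P_1,P_3$ takes at $W_1$ the value
$$
\nu(O_1)-(n'+1)\Bigl(\frac{j+1}{n}+\frac{j}{n'}\Bigr)\geq\nu(O_1)-(3j+1)>0 ,
$$
so $\nu$ is also strictly convex across $O_1W_1$. By symmetry this accounts for
all interior edges. A multiple of $\nu$ has the required integrality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $m\equiv d-4\pmod3$ with $\sqrt{3g}\leq m<\sqrt{3g}+3$ and write
$d=m+3j+4$. Then $3j>d-7-\sqrt{3g}>0$. Since $g\geq32$ we have $m\geq7$ and
$$
2m+3\leq g-3\leq m(m+3)/3 .
$$
Take the subdivision of Lemma \ref{subdivision}. Proposition \ref{rank} i)
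gives a regular polynomial on $\tau_0$ of genus $g-3$ and corank at most $27$.
By scaling $x$, $y$ and the polynomial we make its three boundary coefficients
equal to $1$. By Corollary \ref{bound} i) it lies in a component $Q_{\tau_0}$
with $a(Q_{\tau_0})\leq28$. On each of the other nine cells we take a member
of the component $Q_\tau$ of Lemma \ref{rational}.

Two cells have no lattice points in common other than vertices. So the ten
polynomials are the truncations of one $F\in\CC^\Delta$. Each of them is
regular, and therefore Proposition \ref{glue} applies with
$J=\bigcup\tau^\circ$. As $\Delta^\circ=J\cup\{W_1,W_2,W_3\}$, the total number
of nodes is $(p-3)-(g-3)=\delta$.

Let $\Vcal\subset\PP^N\times\Aff^1$ be the closure of the set of $(G,t)$ with
$t\neq0$ and $G_t\in V_{d,\delta}$. By Proposition \ref{glue} iii) the image
of $M$ in $\PP^N\times\Aff^1$ lies in $\Vcal$. It has the same dimension, so it
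is a smooth branch of $\Vcal$. Let $L$ be the linear space of codimension $8$
on which the nine vertex coefficients are equal. By parts i) and ii) of that
proposition the branch is transversal to $L\times\{0\}$, and the intersection
is an open part of $Q=\prod_\tau Q_\tau$.

The three factors of type iii) are points. The six sides on the boundary of
$\Delta$ have total lattice length $3d$. Lemmas \ref{fujita} and
\ref{rational} now give
$$
8+a(Q)\leq 8+28+\frac{3d}{j}<36+\frac{9d}{d-7-\sqrt{3g}}\leq k ,
$$
and Proposition \ref{special} shows that $V_\delta(\Lambda)$ is of general
type.
\end{proof}

\section{A Final Check}
We test Proposition \ref{form} and formula \eqref{omega} in a case where the
canonical system is known. Take $\delta=1$ and a general net $\Lambda$, so
that $r=2$ and $3\delta=r+1$. Sending a curve to its node identifies
$V_1(\Lambda)$ birationally with the Jacobian curve of the net. This is a
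smooth plane curve of degree $3d-3$, and its canonical system is cut out by
the curves of degree $3d-6$.

In Section \ref{large} the space $U$ is now a net of curves of degree $d-3$,
and $\det(U\to\Ocal/I_Z^2)$ is its Jacobian determinant, of degree $3(d-4)$.
So the forms \eqref{omega} correspond to curves of degree
$$
2\deg T+3(d-4)=3d-6,
$$
which is the degree required by adjunction.

\end{document}
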